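\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\End}{\operatorname{End}_\Sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gker}{\operatorname{ker}_0}
\newcommand{\redim}{\operatorname{im}_0}

\title{Generic steady state bifurcations in monoid equivariant dynamics
by counting eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem, due to Schwenker and to Nijholt and Rink,
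that in a generic one-parameter family of monoid equivariant vector fields the
generalized kernel at a steady state bifurcation is absolutely indecomposable.
An endomorphism with the largest possible number of distinct eigenvalues cannot
have any other nonzero generalized kernel. A generic polynomial family attains
this number at all but finitely many parameter values, and subtracting a small
multiple of the identity makes it invertible at the others. The proof needs only
linear algebra and the Weierstrass approximation theorem.
\end{abstract}

\section*{Introduction}

Symmetry can force the linearization of a vector field to have multiple
eigenvalues. The analysis of an equivariant bifurcation therefore begins with
the question of which critical subspaces to expect. For a compact Lie group and
one parameter the answer is classical: the kernel at a generic steady state
bifurcation is absolutely irreducible
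\cite[Chapter XIII, Proposition 3.2]{GSS}.

Rink and Sanders \cite{RS} showed that homogeneous coupled cell networks lead to
symmetries that need not be invertible and form only a monoid. Invariant
subspaces may then lack invariant complements, and indecomposable
representations take the place of irreducible ones. They obtained the analogue
of the classical result for representations whose indecomposable summands are
pairwise nonisomorphic \cite[Theorem 6.2]{RS}. The general case was settled by
Schwenker \cite{Schwenker} and by Nijholt and Rink \cite{NR}.

\begin{maintheorem}
Let a monoid act linearly on a finite-dimensional real vector space. In a
generic one-parameter family of equivariant vector fields, every steady state
bifurcation from a symmetric equilibrium takes place along an absolutely
indecomposable subrepresentation.
\end{maintheorem}

The two proofs known to us sort endomorphisms by the isomorphism type of their
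generalized kernel, estimate the codimension of each class, and apply Thom's
transversality theorem. Schwenker uses the Krull--Schmidt theorem, a local block
diagonalization, a reduction of isotypic components to real, complex and
quaternionic matrices, the rank strata of such matrices, and Arnold's versal
deformations. Nijholt and Rink use the structure theory of algebras together
with algebraic geometry. The proof below needs none of these tools. It does not
give the codimension estimates for the individual types of kernel, which matter
when there are several parameters, nor the results of \cite{NR} on center
subspaces.

Our argument rests on endomorphisms with the maximal number of distinct
eigenvalues. Under the name \emph{splitting elements} they are a standard tool
for decomposing algebras and modules by computer, see Eberly \cite{Eberly} and
de Graaf and Ivanyos \cite{GI}. Mallory and Sayrafi \cite{MS} likewise obtain
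indecomposable summands from a general endomorphism, and
Lemma~\ref{lem:split} is a version of this known principle. The determinant in
Lemma~\ref{lem:hankel} is a classical subdiscriminant, going back to Hermite and
Sylvester, see \cite[Chapter 4]{BPR}. We prove both lemmas in full. Our
contribution is to notice that, combined with a scalar shift, they give the Main
Theorem directly.

Section~\ref{sec:rep} fixes the notation. Section~\ref{sec:gen} contains the
precise statement of the theorem and its proof, and Section~\ref{sec:ex} follows
the proof through a small network. The appendix is not needed for the Main
Theorem. It recovers the geometric picture of \cite{Schwenker}, including
transversal crossing at isolated parameter values and genericity in the Whitney
topology.

\section{Endomorphisms of real monoid representations}
\label{sec:rep}

Let $\Sigma$ be an arbitrary monoid, represented by linear maps $A_\sigma$ on a
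real vector space $V$ of finite dimension $n\ge1$. A \emph{subrepresentation} is
a subspace invariant under all $A_\sigma$. An \emph{endomorphism} is a linear
map commuting with all $A_\sigma$. The endomorphisms of $V$ form a real algebra
\[ E=\End(V). \]
We write $t$ for $t$ times the identity. Eigenvalues are taken in $\mathbb C$,
and $\nu(L)$ denotes the number of \emph{distinct} eigenvalues of a linear
map $L$.

For $L\in E$, the \emph{generalized kernel} $\gker L=\ker L^n$ and the
\emph{reduced image} $\redim L=\operatorname{im}L^n$ are subrepresentations, and
\begin{equation}\label{eq:fitting}
V=\gker L\oplus\redim L .
\end{equation}
The map $L$ is nilpotent on the first summand and invertible on the second.

\begin{defi}
A representation $W\ne\{0\}$ is \emph{indecomposable} if it is not a direct sum
of two nonzero subrepresentations. It is \emph{absolutely indecomposable} if, in
addition, the quotient of $\End(W)$ by the ideal of nilpotent endomorphisms is
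isomorphic to $\RR$.
\end{defi}

We use this definition in the following equivalent form.

\begin{lemma}\label{lem:one}
A representation $W\neq\{0\}$ is absolutely indecomposable if and only if
$\nu(K)=1$ for all $K\in\End(W)$.
\end{lemma}

\begin{proof}
If $W$ is absolutely indecomposable, each $K$ is a real scalar plus a nilpotent
map, so $\nu(K)=1$. Conversely, suppose that $\nu(K)=1$ for all $K$. Then $W$ is
indecomposable, since the projections of a nontrivial direct sum have two
eigenvalues. The only eigenvalue of $K$ is $\tr K/\dim W$, so being nilpotent,
being singular and having trace zero are equivalent. Hence the nilpotent
endomorphisms form an ideal of codimension one, and the quotient is $\RR$.
\end{proof}

\section{Generic steady state bifurcations}
\label{sec:gen}

The setting is that of \cite{Schwenker}. Fix a point $x_0\in V$ with
$A_\sigma x_0=x_0$ for all $\sigma$. Let $\FF$ be the space of smooth maps
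$F\colon V\times\RR\to V$ satisfying
\[ F(A_\sigma x,\lambda)=A_\sigma F(x,\lambda)
   \quad\text{and}\quad F(x_0,\lambda)=0 \]
for all $\sigma$, $x$ and $\lambda$. Unless stated otherwise, spaces of smooth
maps carry the weak topology, that of uniform convergence of each derivative on
compact sets. By the chain rule,
\[ L_F(\lambda)=D_xF(x_0,\lambda) \]
is a smooth curve in $E$.

If $L_F(\lambda_0)$ is invertible, no steady states branch off at
$(x_0,\lambda_0)$. Otherwise put $W=\gker L_F(\lambda_0)$ and
$U=\redim L_F(\lambda_0)$. The implicit function theorem solves the
$U$-component of $F(x_0+w+u,\lambda)=0$ locally for $u\in U$ as a function of
$(w,\lambda)\in W\times\RR$, which leaves an equation on $W$. This is the
Lyapunov--Schmidt reduction, and it is what is meant by a bifurcation
\emph{along} $W$. The theorem is thus a statement about the spaces
$\gker L_F(\lambda)$.

\subsection{Splitting endomorphisms and their generalized kernels}

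Let $N\le n$ be the maximum of $\nu$ on $E$. We call $L\in E$ \emph{splitting}
if $\nu(L)=N$.

\begin{lemma}\label{lem:split}
If $L$ is splitting and singular, then $\gker L$ is absolutely indecomposable.
\end{lemma}

\begin{proof}
Put $W=\gker L$ and $U=\redim L$. The restriction $L|_U$ has $N-1$ distinct
eigenvalues. Given $K\in\End(W)$, choose $c\in\RR$ such that $K+c$ and $L|_U$
have no eigenvalue in common. By \eqref{eq:fitting}, the map $(K+c)\oplus L|_U$
belongs to $E$. It has $\nu(K)+N-1$ distinct eigenvalues, so $\nu(K)=1$ by the
maximality of $N$. Now apply Lemma~\ref{lem:one}.
\end{proof}

\begin{lemma}\label{lem:hankel}
An endomorphism $L\in E$ is splitting if and only if the real polynomial
\[ \Delta(L)=\det\bigl(\tr L^{i+j}\bigr)_{i,j=0}^{N-1} \]
does not vanish at $L$. Moreover, $\Delta(L-t)=\Delta(L)$ for all $t\in\RR$.
\end{lemma}

\begin{proof}
Let $\mu_1,\dots,\mu_r$ be the distinct eigenvalues of $L$, where $r\le N$, and
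let $m_1,\dots,m_r$ be their algebraic multiplicities. Since
$\tr L^{i+j}=\sum_k\mu_k^i\,m_k\,\mu_k^j$, the matrix above equals
$M\operatorname{diag}(m_1,\dots,m_r)M^T$, where $M=(\mu_k^i)$ is the $N\times r$
Vandermonde matrix. Thus $\Delta(L)=0$ if $r<N$, while
\[ \Delta(L)=m_1\cdots m_N\prod_{k<l}(\mu_k-\mu_l)^2\ne0
   \qquad\text{if } r=N. \]
In both cases the value is unchanged when all eigenvalues are shifted by $t$.
\end{proof}

\subsection{Generic one-parameter families}

Consider the open set
\[ G=\{L\in E\mid \det L\ne0\ \text{ or }\ \Delta(L)\ne0\}. \]
By the two lemmas, every element of $G$ has a generalized kernel that is zero or
absolutely indecomposable.

\begin{prop}\label{prop:dense}
The curves that lie entirely in $G$ are dense in $C^\infty(\RR,E)$.
\end{prop}

\begin{proof}
By the Weierstrass approximation theorem, applied to the $k$-th derivative on
$[-k,k]$ for each $k$, polynomial curves are dense in $C^\infty(\RR,E)$. So it
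suffices to move a polynomial curve $P$ into $G$ by adding an arbitrarily small
constant.

Let $S\in E$ be splitting. The polynomial
$s\mapsto\Delta\bigl(P(0)+s(S-P(0))\bigr)$ is nonzero at $s=1$, and hence at
arbitrarily small values of $s$. After adding such a constant $s(S-P(0))$ to
$P$, we may assume that $\Delta(P(0))\ne0$. Then the polynomial
$\lambda\mapsto\Delta(P(\lambda))$ has only finitely many real zeros
$\lambda_1,\dots,\lambda_p$. Choose an arbitrarily small $t\in\RR$ that is not
an eigenvalue of any $P(\lambda_i)$. At $\lambda_1,\dots,\lambda_p$ the
endomorphism $P(\lambda)-t$ is invertible. At every other $\lambda$ we have
$\Delta(P(\lambda)-t)=\Delta(P(\lambda))\ne0$. So $P-t$ lies in $G$.
\end{proof}

\begin{maintheorem}[precise form]
For $I\subset\RR$, consider the set of all $F\in\FF$ such that
$\gker L_F(\lambda)$ is zero or absolutely indecomposable for every
$\lambda\in I$. If $I$ is compact, this set contains an open and dense subset of
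$\FF$. If $I=\RR$, it contains a dense $G_\delta$ subset of $\FF$.
\end{maintheorem}

\begin{proof}
The set in question contains $\UU_I=\{F\in\FF\mid L_F(I)\subset G\}$, which is
open for compact $I$ because $G$ is open. Given $F\in\FF$,
Proposition~\ref{prop:dense} provides curves $Q_k$ in $G$ that converge to
$L_F$. Put
\begin{equation}\label{eq:lift}
F_k(x,\lambda)=F(x,\lambda)+\bigl(Q_k(\lambda)-L_F(\lambda)\bigr)(x-x_0).
\end{equation}
The added term vanishes at $x_0$, and it is equivariant because
$A_\sigma x_0=x_0$. Hence $F_k\in\FF$, $L_{F_k}=Q_k$ and $F_k\to F$. This shows
that $\UU_\RR=\bigcap_k\UU_{[-k,k]}$ is dense, and therefore so is every
$\UU_I$.
\end{proof}

\section{An example}
\label{sec:ex}

Let $\Sigma=\{1,\sigma,\sigma^2\}$, with $\sigma^3=\sigma^2$, act on
$V=\RR^2\times\RR^2$ by $A_\sigma(y,z)=(z,0)$, and let $x_0=0$. The equivariant
families are the feed-forward chains
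\[ \dot y=f(y,z,\lambda),\qquad \dot z=f(z,0,\lambda),
   \qquad\text{with } f(0,0,\lambda)=0 . \]
Here $V\cong X\oplus X$, where $X=\RR\times\RR$ carries the action given by the
same formula. Because of the repeated summand, \cite[Theorem 6.2]{RS} does not
apply. The endomorphisms of $V$ are the block matrices
\[ L=\begin{pmatrix}B&C\\0&B\end{pmatrix} \]
with arbitrary $2\times2$ blocks $B$ and $C$. Hence $N=2$ and
$\Delta(L)=4\bigl((\tr B)^2-4\det B\bigr)$.

Let $P(\lambda)$ be the curve with $C=0$ and
$B=\left(\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right)$. Then
$\Delta(P(\lambda))=16\lambda$. At the only exceptional value $\lambda=0$, the
generalized kernel is the decomposable representation $V$. The only eigenvalue
of $P(0)$ is zero, so the proof of Proposition~\ref{prop:dense} allows any shift
$t\ne0$. Indeed, $P(\lambda)-t$ is singular exactly at $\lambda=t^2$. Its
generalized kernel there is $\ell\times\ell\cong X$, where $\ell$ is the line
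spanned by $(1,t)$. This representation is absolutely indecomposable, but it is
not irreducible, since it contains the invariant line $\ell\times\{0\}$.

\appendix
\section{Appendix}

Following \cite{Schwenker}, divide the singular elements of $E$ into the set
$\zeta$ of those with absolutely indecomposable generalized kernel and the set
$\eta$ of all others. There the Main Theorem is deduced from the codimensions of
these two sets. We show that they, too, follow quickly from our lemmas. We use
the standard spectral projections, for which see \cite[Chapters I and II]{Kato}.

\begin{prop}\label{prop:geom}
The set $\zeta$ is a submanifold of $E$ of codimension one. The set $\eta$ is
closed and is contained in finitely many submanifolds of codimension two.
\end{prop}

\begin{proof}
Let $L_0\in\zeta$ and $W=\gker L_0$. Take a circle $\gamma$ centered at $0$ with
all nonzero eigenvalues of $L_0$ outside it. For $L\in E$ near $L_0$, the
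projection
\[ \pi_L=\frac1{2\pi i}\oint_\gamma(z-L)^{-1}\,dz \]
onto the generalized eigenspaces of the eigenvalues inside $\gamma$ is real,
equivariant and smooth in $L$. By continuity it has rank $\dim W$ and is
injective on $W$, so $\pi_LV\cong W$ as representations. By
Lemma~\ref{lem:one}, $L$ has just one eigenvalue inside $\gamma$, namely
\[ \mu(L)=\tr(L\pi_L)/\dim W . \]
Hence $\gker L\cong W$ if $\mu(L)=0$, and $\gker L=\{0\}$ otherwise. A
neighborhood of $L_0$ therefore misses $\eta$ and meets $\zeta$ in
$\mu^{-1}(0)$. As $\mu(L+t)=\mu(L)+t$ for small $t$, the function $\mu$ is a
submersion. So $\zeta$ is a hypersurface. Since the invertible elements form an
open set, it also follows that $\eta$ is closed.

Now let $L\in\eta$. Then $L\notin G$, so $\det L=\Delta(L)=0$. Let $\partial$
denote differentiation in the direction of the identity. Since
$\partial^n\det=n!$, some $f=\partial^k\det$ with $0\le k<n$ satisfies $f(L)=0$
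and $\partial f(L)\ne0$. Since $\Delta$ is a nonzero polynomial, one of its
partial derivatives $g$, of order zero or higher and in a fixed basis of $E$,
satisfies $g(L)=0$ and $dg(L)\neq0$. By Lemma~\ref{lem:hankel} we have
$\partial\Delta=0$, and so $\partial g=0$. Hence $df$ and $dg$ are independent
at $L$, and $L$ lies in the codimension two submanifold
$\{f=g=0,\ df\wedge dg\ne0\}$. Only finitely many pairs $(f,g)$ occur.
\end{proof}

Call a curve in $E$ \emph{nondegenerate on} $I\subset\RR$ if, at the parameter
values in $I$, it misses $\eta$ and is transverse to $\zeta$. The singular
parameter values in $I$ are then isolated, and at each of them the critical
eigenvalue $\mu$ crosses zero with nonzero speed.

\begin{cor}
The curves that are nondegenerate on $\RR$ are open and dense in the Whitney
topology of $C^\infty(\RR,E)$. The families $F\in\FF$ for which $L_F$ is
nondegenerate on $I$ form an open and dense set if $I$ is compact, and a dense
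$G_\delta$ set if $I=\RR$.
\end{cor}

\begin{proof}
Thom's theorem \cite[Chapter 3, Theorem 2.1]{Hirsch} states that the smooth maps
transverse to a given submanifold are residual, in both the weak and the Whitney
topology. Both are Baire topologies, and a curve transverse to a submanifold of
codimension two misses it. By Proposition~\ref{prop:geom}, the curves that are
nondegenerate on $\RR$ are therefore dense in both topologies. Formula
\eqref{eq:lift} transfers the density to $\FF$.

Nondegeneracy means that $(L(\lambda),L'(\lambda))$ avoids the subset
$(\eta\times E)\cup T\zeta$ of $E\times E$, where $T\zeta$ is the tangent bundle
of $\zeta$. This subset is closed, because $\eta$ is closed and $\zeta$ is a
closed submanifold of $E\setminus\eta$. So the condition is open in the Whitney
topology, and it is open in the weak topology when $I$ is compact. For
$I=\RR$, intersect over the intervals $[-k,k]$.
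\end{proof}

\end{document}
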